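\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dk}{\mathbb{D}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\pd}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{lemmaA}{Lemma A}
\numberwithin{equation}{section}

\title[Free poles on a circle]{Dubinin's optimization problem for free poles on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider disjoint planar domains $B_0,\dots,B_n$, the first containing the origin and the others points $a_k$ of the unit circle. We prove that for all $n\ge2$ and $0<\gamma\le n$ the product of inner radii $r^\gamma(B_0,0)\prod_k r(B_k,a_k)$ is maximized by the configuration of $n$-fold symmetry, which solves a problem posed by Dubinin in 1994. For $n\ge7$ we use a comparison with a problem symmetric with respect to the circle. Smaller values of $n$ require in addition a conformal spreading of the points.
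\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Estimates of products of inner radii of non-overlapping domains are a classical topic of geometric function theory, going back to Lavrentiev \cite{La34}; see \cite{Du94, Du14} for a survey. They become harder when the poles are allowed to move. Let $B_0,\dots,B_n\subset\Cb$ be pairwise disjoint domains of arbitrary connectivity with $0\in B_0$ and $a_k\in B_k$, $|a_k|=1$. Dubinin asked in \cite{Du94} for a proof that for $n\ge2$ and $0<\gamma\le n$
\begin{equation} \label{conj}
r^\gamma(B_0,0)\prod_{k=1}^n r(B_k,a_k)\le \Big(\frac4n\Big)^{n}
\frac{(4\gamma/n^2)^{\gamma/n}}{(1-\gamma/n^2)^{n+\gamma/n}}
\Big(\frac{n-\sqrt\gamma}{n+\sqrt\gamma}\Big)^{2\sqrt\gamma}.
\end{equation}
The right-hand side is the value attained by the poles and circular domains of the quadratic differential $-\frac{(n^2-\gamma)z^n+\gamma}{z^2(z^n-1)^2}\,\D z^2$. For $\gamma>n$ the product is unbounded, as one sees by shrinking a cluster of poles. The case $\gamma\le1$ goes back to \cite{Du88}. Kovalev \cite{Ko96} proved \eqref{conj} for $n\ge5$ under the assumption that no angle between neighboring poles exceeds $2\pi/\sqrt\gamma$, and this was extended to $n=4$ in \cite{BD12}. Without that assumption the inequality is known for fixed $\gamma$ and large $n$ \cite{BBZ08}. A series of later papers, e.g. \cite{DZ17, BD19}, covers the case $n=2$ and exponents $\gamma$ bounded by fractional powers of $n$. We know of no published proof for the full range of $\gamma$ with any $n\ge3$.

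Our goal is to prove \eqref{conj} without restrictions. The scheme resembles the one by which Exner \cite{Ex26} optimized $\delta'$ leaky stars: the problem is recast so that it becomes a sum over sectors, each term controlled by the opening angle alone, and Jensen's inequality then selects equal angles. In the present context, cutting along rays is Dubinin's separating transformation \cite{Du88}. We recall it in Section~\ref{s:prelim}; it gives no bound for a sector wider than $2\pi/\sqrt\gamma$. The new step is a reformulation in which wide sectors can be cut as well. Much as the sector terms in \cite{Ex26} split into an even and an odd part, we split the energy into parts even and odd with respect to the unit circle. For the even part a first-variation formula makes wide sectors harmless, exactly in the range $\gamma<n$. This yields the result for $n\ge7$ in Section~\ref{s:reflect}; the remaining cases are treated in Section~\ref{s:few}. Inequalities for functions of one variable are collected in the appendix.

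\section{Preliminaries: energy of a sector} \label{s:prelim}

We write $\beta=\sqrt\gamma$, $\nu=\sqrt n$, and $a_k=\ee^{i\theta_k}$ with $\theta_1<\dots<\theta_n<\theta_1+2\pi$, the indices being cyclic. The arc from $a_k$ to $a_{k+1}$ is called the $k$th \emph{gap} and its length is denoted by $\omega_k$. For $0<b\le1$ we put
\begin{gather*}
g(b)=b^2\ln b-\tfrac12(1+b)^2\ln(1+b)-\tfrac12(1-b)^2\ln(1-b),\\
f(b)=\ln b+g(b),\qquad \Phi(b)=\ln b+2g(b)+b^2\ln4 .
\end{gather*}
Thus $f(1)=\Phi(1)=-\ln4$, and we extend $f$ by $f(b)=-\ln 4$ for $b>1$. The logarithm of the right-hand side of \eqref{conj} is
$$
\Lambda(\beta)=n\ln\frac4\beta+n\,\Phi\Big(\frac\beta n\Big).
$$
We shall compare it with
\begin{align*}
S(\beta)&=n\ln\frac4\beta-\ln4+(n-1)\,\Phi\Big(\frac{\beta-1}{n-1}\Big),\\
W(\beta)&=n\ln\frac4\beta-\ln4+(n-1)\,f\Big(\frac{\beta-1}{n-1}\Big).
\end{align*}

Two known inequalities will be needed. They are due to Lavrentiev \cite{La34} and Kolbina \cite{Ko55} in the simply connected case; for arbitrary domains see \cite{Du88, Du94}.

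\begin{proposition} \label{p:known}
For disjoint domains one has $r(D,p)\,r(D',p')\le|p-p'|^2$. For pairwise disjoint domains $D_0\ni0$, $D_\pm\ni\pm i$, and $0<\sigma\le2$,
$$
r^{\sigma^2}(D_0,0)\,r(D_+,i)\,r(D_-,-i)\le 2^{\sigma^2+6}\sigma^{\sigma^2}(2-\sigma)^{-(2-\sigma)^2/2}(2+\sigma)^{-(2+\sigma)^2/2}.
$$
\end{proposition}

For $\sigma=2b$ the logarithm of the last expression is $(1+2b^2)\ln4+4g(b)$.

\begin{remark} \label{r:two}
{\rm This settles the case $n=2$. Indeed, the left-hand side of \eqref{conj} divided by $|a_1a_2|^\gamma|a_1-a_2|^{2-\gamma}$ is M\"obius invariant. The product is therefore at most $\ee^{\Lambda(\beta)}(|a_1-a_2|/2)^{2-\gamma}$. From now on we assume $n\ge3$.}
\end{remark}

It is convenient to replace domains by functions. We say that a function has a \emph{pole of height} $h_p$ at $p$ if near $p$ it equals $-h_p\ln|z-p|+v(z)$, where $v$ is continuous and has a finite Dirichlet integral. We then put $c_p=v(p)$; at infinity the coordinate $1/z$ is used. A \emph{system} is a family $u=(u_0,\dots,u_n)$ of nonnegative functions on $\Cb$, continuous and locally in $H^1$ away from their poles, such that $u_ju_l=0$ for $j\ne l$. For $k\ge1$ the only pole of $u_k$ is $a_k$, of height one. The function $u_0$ has poles of heights $h_0,h_\infty$ at $0,\infty$, and we consider two types:
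$$
\text{\emph{plain}: } (h_0,h_\infty)=(\beta,0),\qquad
\text{\emph{doubled}: } (h_0,h_\infty)=(\tfrac12\beta,\tfrac12\beta).
$$
Height zero means that there is no pole. A gap is \emph{closed} if $u_0$ vanishes on it, and \emph{open} otherwise.

Let $G$ be a region with a piecewise analytic boundary, having angle $\alpha_p$ at the pole $p$ ($\alpha_p=2\pi$ for $p\in G$ and $\alpha_p=0$ for $p\notin\overline G$). Let $G_\varepsilon$ be $G$ with the $\varepsilon$-discs around the poles removed. With $|\nabla u|^2=\sum_j|\nabla u_j|^2$ we define
$$
\II_G(u)=\sum_p\frac{\alpha_p}{\pi}\,h_pc_p-\frac1{2\pi}\lim_{\varepsilon\to0}\Big(\int_{G_\varepsilon}|\nabla u|^2-\sum_p\alpha_ph_p^2\ln\frac1\varepsilon\Big),
\qquad \II=\II_{\Cb}.
$$
This quantity is additive with respect to subdivisions of $G$ and with respect to the components $u_j$. It does not decrease if we drop a component with no pole in $\overline G$. We shall use three more properties.

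First, let $v\ge0$ have a single pole $p$, of height $h$, and let $D$ be the component of $\{v>0\}$ containing $p$. Then $\II(v)\le h^2\ln r(D,p)$ by the Dirichlet principle, with equality for $h$ times the Green function. Denote by $M_\beta(a)$ the supremum of $\II$ over plain systems with the poles $a=(a_1,\dots,a_n)$, and by $\tilde M_\beta(a)$ the one over doubled systems. Exhausting the $B_j$ by smooth domains, we see that $M_\beta(a)$ is the supremum of the logarithm of the left-hand side of \eqref{conj} for these poles.

Secondly, let $z\mapsto w$ be conformal on $G$ with $|w-w(p)|\sim A_p|z-p|^{\mu_p}$ at the poles. The transplanted functions $u'$ have poles of heights $h_p/\mu_p$, and substitution into the definition gives
\begin{equation} \label{rule}
\II_G(u)=\II_{w(G)}(u')-\sum_p\frac{\alpha_ph_p^2}{2\pi\mu_p}\,\ln A_p .
\end{equation}

Finally, let $G$ be the unit disc $\Dk$ or a sector of it. Suppose that the only pole of $v$ in $\overline G$ is the origin and that $v=0$ on the circular part of $\pd G$. Integrating $|\nabla v|^2\ge-2hr^{-1}\pd_rv-h^2r^{-2}$ we get
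\begin{equation} \label{radial}
\II_G(v)\le0 .
\end{equation}

In the next statement the functions need to be defined on $\overline G$ only.

\begin{proposition} \label{p:sector}
Let $\omega=\omega_k$ and $b=\beta\omega/2\pi$.
\begin{enumerate}
\item[(a)] If $u$ is plain, $G=\{\theta_k<\arg z<\theta_{k+1}\}$, and $b\le1$, then $\II_G(u)\le\ln\frac4\beta+\Phi(b)$.
\item[(b)] If $u$ is doubled and $G$ is a sector of $\Dk$ of opening $\pi/\beta$ whose only pole on the unit circle is one of its corners, then $2\,\II_G(u)\le-\frac12\ln\beta$.
\item[(c)] If $u$ is doubled, $G=\Dk\cap\{\theta_k<\arg z<\theta_{k+1}\}$, and either $b\le1$ or the $k$th gap is closed, then $2\,\II_G(u)\le\ln\frac4\beta+f(b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we drop the components without poles, map $G$ onto a halfplane, and extend the functions by reflection. The extension doubles $\II$, and Proposition~\ref{p:known} applies to the sets where the extended functions are positive. We rotate $G$ as needed.

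(a) The map $\zeta=z^{\pi/\omega}$ takes $G$ to $\re\zeta>0$, with poles of heights $2b,1,1$ at $0,\pm i$. We have $A=1$ at the origin and $A=\pi/\omega$ at the other two poles. Hence \eqref{rule} gives $\II_G\le\frac12[(1+2b^2)\ln4+4g(b)]+\ln\frac\omega\pi$, which is the claim.

(b) Take $G=\{0<\arg z<\pi/\beta,\ |z|<1\}$ with the pole at $1$, and put $w=4z^\beta(1+z^\beta)^{-2}$. Both poles, now at $0$ and $1$, have height $\frac12$. The constants are $A=4$, $\mu=\beta$ at the origin and $A=\beta^2/4$, $\mu=2$ at the corner. By Lavrentiev's inequality, $2\,\II_G\le-\frac14\ln4-\frac14\ln(\beta^2/4)=-\frac12\ln\beta$.

(c) For $b\le1$ use $w=2\zeta/(1-\zeta^2)$ with $\zeta$ as in (a). The heights at $0,\pm i$ are $b,\frac12,\frac12$. We have $A=2$, $\mu=\pi/\omega$ at the origin and $A=\pi^2/2\omega^2$, $\mu=2$ at the corners. Thus
$$
2\,\II_G\le\tfrac14\big[(1+2b^2)\ln4+4g(b)\big]-b^2\ln2-\tfrac12\ln\frac{\pi^2}{2\omega^2}=\ln\frac4\beta+f(b).
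$$
If $b>1$ and the gap is closed, cut $G$ into two lateral sectors of opening $\pi/\beta$ and a middle one. By (b) and \eqref{radial}, $2\,\II_G\le-\ln\beta=\ln\frac4\beta+f(b)$.
\end{proof}

Given a plain system $u$, we can change the height of its pole at the origin without changing the supports. We put
$$
I_u(t)=\II\big(\tfrac t\beta u_0,u_1,\dots,u_n\big),\qquad t>0 .
$$
This is an affine function of $t^2$, and $I_u(\beta)=\II(u)$.

\begin{corollary} \label{c:narrow}
Let $u$ be plain with $\beta\le\nu$, and denote its largest gap length by $2\pi/\beta_1$. If $\beta\le\beta_1$, then $\II(u)\le\Lambda(\beta)$, the inequality being strict unless all the gaps are equal. If $\beta_1\le\nu$, then $I_u(\beta_1)\le S(\beta_1)$.
\end{corollary}
\begin{proof}
For $t\le\beta_1$ the numbers $b_k=t\omega_k/2\pi$ belong to $(0,1]$ and add up to $t$. Summing Proposition~\ref{p:sector}(a) over the sectors we get $I_u(t)\le n\ln\frac4t+\sum_k\Phi(b_k)$. The first claim follows from Lemma~A(c). For $t=\beta_1$ one of the $b_k$ equals one, and the others have mean $\frac{\beta_1-1}{n-1}\le\frac1{\nu+1}<0.47$, so Lemma~A(b) applies.
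\end{proof}

The first claim is the result of \cite{Ko96, BD12}, here including $n=3$. The second one reduces the rest of the problem to the critical exponent $\gamma=n$.

\begin{corollary} \label{c:reduce}
Let $u$ be plain with $\beta_1<\beta\le\nu$. If $I_u(\nu)<\Lambda(\nu)$, then $\II(u)<\Lambda(\beta)$.
\end{corollary}
\begin{proof}
Let $\ell$ be the affine function of Lemma~A(d). The inequality $I_u(t)<\ell(t^2)$ holds at $t=\nu$ by assumption, and at $t=\beta_1$ by Corollary~\ref{c:narrow} and that lemma. Both sides are affine in $t^2$, hence $I_u(\beta)<\ell(\beta^2)\le\Lambda(\beta)$.
\end{proof}

\section{The reflected problem} \label{s:reflect}

A system can be regarded as a map into a star-shaped tree with $n+1$ edges. Its even part with respect to the circle is the midpoint, in this tree, of $u(z)$ and $u^*(z)=u(1/\bar z)$. The energy identity for midpoints used below is familiar from the theory of harmonic maps \cite{GS92, KS93}.

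\begin{proposition} \label{p:even}
To any plain system $u$ there is a doubled system $m=m^*$, with the same $\beta$ and $a$, such that $m=u$ on the unit circle and $\II(u)\le\II(m)$. In particular, $M_\beta\le\tilde M_\beta$.
\end{proposition}
\begin{proof}
Put $\hat u_j=u_j-\sum_{l\ne j}u_l$ and
$$
m_j=\tfrac12\big(\hat u_j+\hat u_j^*\big)_+,\qquad d=\sum_j|u_j-u_j^*| .
$$
Since $\hat u_j+\hat u_l\le0$ for $j\ne l$, we have $m_jm_l=0$. On the circle, $m=u$ and $d=0$.

Away from the poles, $\Dk$ is covered by finitely many sets on each of which all the components of $u$ and $u^*$ vanish except those with two indices $j\ne l$. On such a set put $x=u_j-u_l$ and $y=u_j^*-u_l^*$. Then $m_j-m_l=\frac12(x+y)$, the other components of $m$ vanish, and $d=|x-y|$. Gradients of Sobolev functions agree a.e.\ where the functions agree, so
$$
|\nabla u|^2+|\nabla u^*|^2=2|\nabla m|^2+\tfrac12|\nabla d|^2\quad\text{a.e. in }\Dk .
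$$
At $a_k$ the function $m_k$ has the same height and constant as $u_k$, while $d$ has no pole. Let $c$ be the constant of $u_0$ at the origin and $c'=\hat u_0(\infty)$. At the origin $m_0$ has height $\frac12\beta$ and constant $\frac12(c+c')$, and $d$ has height $\beta$ and constant $c-c'$. The pole terms thus match, $2\beta c=\beta(c+c')+\beta(c-c')$, and so do the logarithmic ones. Integration over $\Dk$ gives $\II(u)=\II(m)+\frac12\II_\Dk(d)$, and the last term is nonpositive by \eqref{radial}.
\end{proof}

Next we need maximizers. The argument combines Nehari's use of the Dirichlet integral \cite{Ne53} with the standard holomorphy of the Hopf differential, cf.~\cite{GS92, CTV05}. In the following two propositions $M$ stands for either $M_\beta$ or $\tilde M_\beta$.

\begin{proposition} \label{p:exist}
Let $0<\beta\le\nu$. The supremum $M(a)$ is attained by a system whose components are harmonic where they are positive and finite, and for which
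$$
P\,\D z^2=\sum_j(\pd_xu_j-i\pd_yu_j)^2\,\D z^2
$$
is holomorphic on $\Cb$ away from the poles. The function $M$ is continuous. If $\beta<\nu$, then $M(a)\to-\infty$ as $\min_k\omega_k\to0$.
\end{proposition}
\begin{proof}
In $\R\times\C=\R^3$ take the unit vectors $e_0=(1,0)$ and $e_k=\big(-\frac\beta n,(1-\frac{\beta^2}{n^2})^{1/2}\ee^{2\pi ik/n}\big)$. They are distinct, none of the $e_k$ is parallel to $e_0$, and $\beta e_0+\sum_ke_k=0$. Let $\TT=\bigcup_j[0,\infty)e_j$ and
$$
U=\sum_{j=0}^nu_je_j,\qquad L=-h_0e_0\ln|z|-\sum_{k=1}^ne_k\ln|z-a_k| .
$$
The maps $U$ and $L$ have the same singularities, at infinity too, and $|\nabla U|=|\nabla u|$ a.e. By Green's formula
\begin{equation} \label{nehari}
\II(u)=N(a)-\frac1{2\pi}\int_{\C}|\nabla(U-L)|^2 ,
\end{equation}
where $N(a)$ is the analogous functional evaluated on $L$, a continuous function of $a$. We minimize $\int|\nabla V|^2$ over $V\in H^1(\Cb;\R^3)$ such that $U=L+V\in\TT$ a.e.

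Let $V_s$ be a minimizing sequence with mean values $\bar V_s$. We may assume that $V_s-\bar V_s$ converges weakly in $H^1$ and a.e. Suppose that $|\bar V_s|\to\infty$ along a subsequence. Then we may assume $\bar V_s/|\bar V_s|\to e_j$ for some $j$, and for a.e.\ $z$ the vector $L(z)+V_s(z)$ eventually lies on the $j$th halfline. Projecting orthogonally to $e_j$ and passing to the limit, we find that the projection of $L$ belongs to $H^1$. This is impossible because it has a logarithmic singularity. The means are therefore bounded and a minimizer $U=\sum u_je_j$ exists.

Let $\xi$ be a smooth vector field supported away from the poles. Transporting $U$ by its flow changes the Dirichlet integral at the rate
\begin{equation} \label{inner}
-2\re\int P\,\bar\pd\xi .
\end{equation}
This must vanish, so $P\,\D z^2$ is holomorphic by Weyl's lemma. At almost every point at most one of the gradients $\nabla u_j$ is nonzero, hence $|\nabla U|^2=|P|$ and $U$ is locally Lipschitz. Variations of $u_j$ inside the open set $\{u_j>0\}$ show that $u_j$ is harmonic there.

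Consider a pole $p$ that should belong to $u_j$. The integrals of $|P|$ over the annuli $\varepsilon<|z-p|<2\varepsilon$ are bounded, so $P$ has at most a double pole and $|\nabla U|\le C/|z-p|$. Thus $V$ has bounded oscillation on the circles $|z-p|=\varepsilon$, and its means over them are $O(|\ln\varepsilon|^{1/2})$ because $V\in H^1$. It follows that $U/\ln\frac1{|z-p|}\to h_pe_j$, and so $u_j>0$ near $p$. The function $u_j+h_p\ln|z-p|$ is harmonic in a punctured disc and has finite energy, hence its singularity is removable. Consequently, $u$ is a system and it is a maximizer.

A small shift of the $a_k$ can be realized by a diffeomorphism $C^1$-close to the identity which is a rotation near each $a_k$ and the identity near $0$ and $\infty$. It changes $\II$ by a small multiple of the Dirichlet integral over a fixed compact set away from the poles. This shows that $M$ is lower semicontinuous. By \eqref{nehari} the said integrals are then locally uniformly bounded for the maximizers, and continuity follows.

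Finally, write $\II(u)=\beta^2\rho_0+\sum_{k\ge1}\rho_k$ with $\rho_0=\II(u_0/\beta)$ and $\rho_k=\II(u_k)$. The scalar version of \eqref{nehari}, applied to $u_0/\beta-u_k$ and $L=\ln|z-a_k|-\frac{h_0}\beta\ln|z|$, gives $\rho_0+\rho_k\le0$. Also $\rho_k+\rho_{k+1}\le2\ln|a_k-a_{k+1}|$ by Proposition~\ref{p:known}. Hence $M(a)\le(1-\beta^2/n)\sum_k\ln|a_k-a_{k+1}|$, which proves the last claim.
\end{proof}

The next result is the core of the argument.

\begin{proposition} \label{p:open}
Let $a$ maximize $M$ among the configurations obeying prescribed lower bounds on some of the gap lengths, possibly on none. Let $u$ be the maximizing system of Proposition~\ref{p:exist}. If a gap is open and its length is not at its lower bound, then it contains a point $\ee^{i\theta}$ such that
\begin{equation} \label{opencond}
\sum_{k=1}^n\frac1{\sin^2\frac12(\theta-\theta_k)}\le2\big(h_0^2+h_\infty^2\big).
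\end{equation}
\end{proposition}
\begin{proof}
The function $q=z^2P$ is rational, with $q(0)=h_0^2$ and $q(\infty)=h_\infty^2$, and $P=(z-a_k)^{-2}+O(|z-a_k|^{-1})$ near $a_k$. Denoting by $\kappa_k$ the residue of $zP$ at $a_k$, we thus have
$$
q(z)=\frac{h_0^2+h_\infty^2}2+\sum_k\frac{a_kz}{(z-a_k)^2}+\sum_k\frac{\kappa_k}2\,\frac{z+a_k}{z-a_k}.
$$
On the unit circle this gives
\begin{equation} \label{req}
\re q(\ee^{i\theta})=\frac{h_0^2+h_\infty^2}2-\sum_k\frac1{4\sin^2\frac12(\theta-\theta_k)}+\sum_k\delta_k\im\kappa_k ,
\end{equation}
where $\delta_k=\frac12\cot\frac12(\theta-\theta_k)$.

Let $\ee^{i\theta}$ be a point where $u_0$ attains its positive maximum over the gap in question. It is an interior point of the gap, since $u_0=0$ near each $a_k$. There $\pd_\theta u_0=0$, so $q=(\pd_ru_0-i\pd_\theta u_0)^2\ge0$. It remains to show that the last sum in \eqref{req} is nonpositive.

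Take a smooth vector field $\xi$, compactly supported in $\C\setminus\{0\}$ and equal to $i\delta_kz$ near $a_k$. Its flow rotates a neighborhood of each $a_k$ with angular velocity $\delta_k$. By \eqref{inner} and Stokes' formula it changes $\II(u)$ at the rate
$$
\frac1\pi\re\int P\,\bar\pd\xi=-\re\sum_k\operatorname{Res}_{a_k}(P\xi)=\sum_k\delta_k\im\kappa_k .
$$
Now $\delta_k$ is an increasing function of $\theta_k\in(\theta,\theta+2\pi)$. The flow therefore widens all the gaps except the one containing $\ee^{i\theta}$, and the constraints remain satisfied for small positive times. Since $a$ is a maximizer, the rate is nonpositive.
\end{proof}

The left-hand side of \eqref{opencond} is at least $n$. The right-hand side is $2\gamma$ for plain systems, but only $\gamma$ for doubled ones. This factor of two is what the reflection gains: for doubled systems with $\gamma<n$, condition \eqref{opencond} can never hold.

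\begin{proposition} \label{p:wide}
Let $u$ be a plain system with $\omega_n>2\pi/\nu$. Then $I_u(\nu)\le W(\nu)$. If $n\ge4$ and in addition $\omega_j\ge3\pi/2\nu$ for some $j\ne n$, then
\begin{equation} \label{twogaps}
I_u(\nu)\le n\ln\frac4\nu-\ln4-1+(n-2)\ln\frac{\nu-7/4}{n-2}.
\end{equation}
\end{proposition}
\begin{proof}
Take $t<\nu$ so close to $\nu$ that $\omega_n>2\pi/t$. By Proposition~\ref{p:even}, $I_u(t)$ does not exceed the maximum of $\tilde M_t$ over the configurations with $\omega_n\ge2\pi/t$. In the second case we add the constraint $\omega_j\ge3\pi/2\nu$. The maximum exists by Proposition~\ref{p:exist}. Let $m$ be a maximizing system, and put $b_k=t\omega_k/2\pi$ for its gaps.

A gap with $b_k>1$ is not at its lower bound, so it is closed by Proposition~\ref{p:open}. Hence Proposition~\ref{p:sector}(c) applies to every sector, both for $m$ and for $m^*$, and
$$
I_u(t)\le\II_\Dk(m)+\II_\Dk(m^*)\le n\ln\frac4t+\sum_kf(b_k).
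$$
Here $f(b_n)=-\ln4$ and $\sum_{k<n}b_k\le t-1$, so the right-hand side is at most $W(t)$ by Lemma~A(a). In the second case we use $f(b_j)\le-1$ and $f(b_k)\le\ln b_k$ for the remaining $n-2$ gaps, whose $b_k$ add up to at most $t-1-3t/4\nu$, together with concavity of the logarithm. Letting $t\to\nu$ we obtain both claims.
\end{proof}

\begin{theorem} \label{t:seven}
For $n\ge7$ and $0<\beta\le\nu$ we have $M_\beta(a)\le\Lambda(\beta)$, the inequality being strict unless the poles are equally spaced.
\end{theorem}
\begin{proof}
Let $u$ attain $M_\beta(a)$. If no gap is longer than $2\pi/\beta$, use Corollary~\ref{c:narrow}. Otherwise $I_u(\nu)\le W(\nu)<\Lambda(\nu)$ by Proposition~\ref{p:wide} and Lemma~A(e), and Corollary~\ref{c:reduce} applies.
\end{proof}

\section{Spreading a cluster of poles} \label{s:few}

For $3\le n\le6$ the reflection loses too much, and we have $W(\nu)>\Lambda(\nu)$. However, the bound $W$ makes no use of how wide the largest gap is. We recover this information by a conformal map that spreads the poles. Put $\psi(t)=\frac\pi2\big(1-\frac1t\big)$ and
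$$
T(t,\phi)=W(t)+2\ln\frac{\cos\psi(t)}{\cos\frac\phi2}+(t^2-n)\ln\frac{\sin\psi(t)}{\sin\frac\phi2},\qquad 0<\phi\le2\psi(t).
$$

\begin{proposition} \label{p:spread}
Let $u$ be a plain system with $-\theta_1=\theta_n=\phi$ whose gaps, except possibly the $n$th one, are closed. If $1<t\le\frac12(n+1)$ and $\phi\le2\psi(t)$, then $I_u(t)\le T(t,\phi)$.
\end{proposition}
\begin{proof}
Rescale $u_0$ to height $t$ and let $m$ be the doubled system of Proposition~\ref{p:even}. Then $I_u(t)\le2\,\II_\Dk(m)$, and $m_0=0$ on the arc $|\theta|\le\phi$. Put $s=\sin\frac\phi2/\sin\psi(t)\le1$ and define $z=\ee^{i\vartheta}\mapsto w=\ee^{i\tau}$ by
$$
\sin\frac\vartheta2=s\,\sin\frac\tau2,\qquad |\re\vartheta|,\,|\re\tau|<\pi,\quad \im\vartheta,\,\im\tau>0 .
$$
This maps the disc slit along the negative radius conformally onto itself. At the origin $|w|\sim s^2|z|$. The pole $a_k$ goes to $\ee^{i\tau_k}$ with $|\tau_k|\ge|\theta_k|$ and $-\tau_1=\tau_n=2\psi(t)$, and the derivative there has modulus $\cos\frac{\theta_k}2/(s\cos\frac{\tau_k}2)$. By \eqref{rule},
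$$
2\,\II_\Dk(m)=2\,\II'+(n-t^2)\ln s+\sum_k\ln\frac{\cos\frac12\tau_k}{\cos\frac12\theta_k},
$$
where $\II'$ refers to the transplanted functions on the slit disc. All the terms of the last sum are nonpositive, and we keep only those with $k=1,n$.

Cut the slit disc along the radii ending at the points $\ee^{i\tau_k}$. The two sectors adjacent to the slit have opening $\pi-2\psi(t)=\pi/t$, so Proposition~\ref{p:sector}(b) applies to them. The other $n-1$ sectors have closed gaps, and their numbers $b_k$ add up to $t-1$. Proposition~\ref{p:sector}(c) and Lemma~A(a) then give
$$
2\,\II'\le-\ln t+(n-1)\Big[\ln\frac4t+f\Big(\frac{t-1}{n-1}\Big)\Big]=W(t),
$$
which completes the proof.
\end{proof}

\begin{proposition} \label{p:few}
Let $3\le n\le6$ and $\beta\le\nu$. Suppose that $a$ is a global maximizer of $M_\beta$ with a gap longer than $2\pi/\nu$, and that $u$ is the maximizing system of Proposition~\ref{p:exist}. Then $I_u(\nu)<\Lambda(\nu)$.
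\end{proposition}
\begin{proof}
We may assume that the largest gap is the $n$th one and that $-\theta_1=\theta_n=\phi$. Writing $\omega_n=2\pi/\beta_1$, we have $1<\beta_1<\nu$ and $\phi=2\psi(\beta_1)$.

\emph{Step 1: another open gap.} Suppose that the $j$th gap is open for some $j\ne n$. In \eqref{opencond} the two terms belonging to its endpoints add up to at least $2\sin^{-2}(\omega_j/4)$ by convexity. Each of the other terms is at least one, and the right-hand side is at most $2n$. Hence $\tan(\omega_j/4)\ge\sqrt2/\nu$, that is,
$$
\frac{\nu\omega_j}{2\pi}\ge\frac{2\nu}\pi\arctan\frac{\sqrt2}\nu\ge\frac{2\sqrt3}\pi\arctan\sqrt{\tfrac23}>\frac34 .
$$
For $n=3$ this is impossible, since $1+\frac34>\sqrt3$. For $n=4,5,6$ the right-hand side of \eqref{twogaps} is below $-3.7$, $-4.9$, $-6.4$, respectively, and hence below the value of $\Lambda(\nu)$ in the table that follows. We may therefore assume that all the other gaps are closed, so that Proposition~\ref{p:spread} is available.

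Put $\beta_2=\frac12(n+1)>\nu$ and $\phi_0=2\psi(\beta_0)$, with $\beta_0$ as given below. The entries are values of the explicit functions defined above, rounded to four decimals.
$$
\begin{array}{c|rrrr}
n & 3 & 4 & 5 & 6\\ \hline
\beta_0 & 10/7 & 7/4 & 2 & 2\\
\Lambda(\nu) & -1.7895 & -2.9560 & -4.3041 & -5.8095\\
T(\nu,\phi_0)-\Lambda(\nu) & -0.0108 & -0.0175 & -0.0706 & -0.3075\\
S(\nu)-\Lambda(\nu) & & -0.2175 & -0.3791 & -0.5382\\
T(\beta_2,\phi_0)-\Lambda(\nu) & & -0.2425 & -0.4698 & -0.4178\\
W(\beta_2)-\Lambda(\nu) & & -0.2581 & -0.5876 & -0.9553
\end{array}
$$

\emph{Step 2: $\beta_1\le\beta_0$.} Since $T(\nu,\cdot)$ is increasing, $I_u(\nu)\le T(\nu,\phi_0)<\Lambda(\nu)$.

\emph{Step 3: $\beta_1>\beta_0$ and $n=4,5,6$.} By \eqref{Sprime} in the appendix, $S'\ge1+\chi(\frac13)>-0.85$ on $(1,\nu]$. Corollary~\ref{c:narrow} and the table give
$$
I_u(\beta_1)\le S(\beta_1)\le S(\nu)+0.85\,(\nu-\beta_0)<\Lambda(\nu).
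$$
The function $T(\beta_2,\cdot)$ is convex on $[\phi_0,2\psi(\beta_2)]$ and equals $W(\beta_2)$ at the right endpoint. The last two rows of the table thus show that $I_u(\beta_2)\le T(\beta_2,\phi)<\Lambda(\nu)$. As $I_u$ is affine in $t^2$ and $\beta_1<\nu<\beta_2$, the claim follows.

\emph{Step 4: $\beta_1>\beta_0$ and $n=3$.} Now $\beta_2=2$ and the interpolation has to be done explicitly. Regard
$$
A=S(\beta_1)-\Lambda(\nu),\qquad
X=\Lambda(\nu)-T(2,\phi)=1.02896\ldots+\ln\big(\cos^2\tfrac\phi2\,\sin\tfrac\phi2\big)
$$
as functions of $\beta_1$, and put $Y=(3-\beta_1^2)X$. We have
$$
(4-\beta_1^2)\big(I_u(\nu)-\Lambda(\nu)\big)=I_u(\beta_1)-\Lambda(\nu)+(3-\beta_1^2)\big(I_u(2)-\Lambda(\nu)\big)\le A-Y,
$$
so it suffices to check that $A<Y$ on $[\frac{10}7,\sqrt3)$. We use the values
$$
\begin{array}{c|rrrr}
\beta_1 & 10/7 & 1.5 & 1.55 & 1.6\\ \hline
A & -0.01927 & 0.02613 & 0.03269 & 0.02297\\
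Y & 0.00813 & 0.03610 & 0.03818 & 0.03172
\end{array}
$$
On $[\frac{10}7,1.6]$ the function $X$ is positive. It is increasing and concave in $\phi$ because $\tan^2\frac\phi2<\frac12$ there, and $\phi$ is increasing and concave in $\beta_1$. Hence $X$ is increasing and concave in $\beta_1$, and $Y$ is concave. Since $\Phi''$ is increasing,
$$
(A-Y)''\ge A''=\frac3{\beta_1^2}+\frac12\Phi''\Big(\frac{\beta_1-1}2\Big)\ge\frac3{1.6^2}+\frac12\Phi''\Big(\frac3{14}\Big)>-12 .
$$
On an interval of length $\delta$, the function $A-Y$ therefore exceeds the larger of its endpoint values by at most $\frac32\delta^2$. On the first interval of the table this yields $A-Y\le-0.0099+0.0077<0$, and on the other two $A-Y\le-0.0054+0.0038<0$.

On $[1.6,\sqrt3]$ we have $X>0.06$, because $X$ is concave in $\phi$ and its endpoint values are $0.072$ and $0.067$. By \eqref{Sprime}, $A'\le\frac{35}{24}+\chi(0.3)<-0.33$ there. Hence $A-0.06\,(3-\beta_1^2)$ is decreasing, and it is negative at $\beta_1=1.6$. Thus $A<Y$ in this range too.
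\end{proof}

We can now state the main result.

\begin{theorem} \label{t:main}
Inequality \eqref{conj} holds for all $n\ge2$, all $0<\gamma\le n$, all points $a_1,\dots,a_n$ of the unit circle, and all pairwise disjoint domains $B_0\ni0$, $B_k\ni a_k$. Except in the case $n=\gamma=2$, equality is possible only if the points are equally spaced.
\end{theorem}
\begin{proof}
In view of Remark~\ref{r:two} and Theorem~\ref{t:seven} we may assume $3\le n\le6$. Let $a$ be a global maximizer of $M_\beta$ with $\beta\le\nu$. If it had a gap longer than $2\pi/\beta$, Proposition~\ref{p:few} and Corollary~\ref{c:reduce} would give $M_\beta(a)<\Lambda(\beta)$. This is impossible, since the symmetric configuration attains $\Lambda(\beta)$. Corollary~\ref{c:narrow} then shows that $M_\beta(a)=\Lambda(\beta)$ and that the points are equally spaced.

For $\beta<\nu$ a global maximizer exists by Proposition~\ref{p:exist}, which proves the theorem for $\gamma<n$. Letting $\gamma\to n$ with the domains fixed, we get \eqref{conj} for $\gamma=n$. If equality holds in that case, then $a$ is a global maximizer of $M_\nu$, and the first paragraph applies again.
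\end{proof}

\section{Concluding remarks} \label{s:concl}

The restriction $\gamma\le n$ is not only the condition under which the product is bounded. It is also the threshold below which \eqref{opencond} fails for doubled systems, and this is why the method reaches the endpoint. For $n\ge7$ it shows in addition that a gap longer than $2\pi/\sqrt n$ reduces the product at $\gamma=n$ at least by the factor $\ee^{W(\nu)-\Lambda(\nu)}$, which is $\ee^{-\sqrt n+O(\ln n)}$ by the proof of Lemma~A(e).

We have identified the extremal positions of the poles, but we have not discussed uniqueness of the extremal domains. It would also be desirable to have a treatment of $3\le n\le6$ that avoids numerical values, particularly for $n=3$ where our margin is small. Finally, Proposition~\ref{p:open} has an obvious counterpart for poles $a_k$ of unequal heights, and one may ask what it implies for products with different exponents.

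\appendix
\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Here we prove the elementary inequalities used above. We have
$$
g(b)=b^2\big(\ln b-\tfrac32\big)+R(b),\qquad R(b)=\sum_{j\ge2}\frac{b^{2j}}{j(2j-1)(2j-2)},
$$
and $R(1)=\frac32-\ln4$, so $g<0$. Furthermore, $\Phi'(b)=b^{-1}+\chi(b)$, where
$$
\chi(b)=4b(\ln2b-1)+2R'(b),\qquad \chi'(b)=2\ln\frac{4b^2}{1-b^2}.
$$
Thus $\chi$ decreases on $(0,5^{-1/2})$ and $\chi(b)/b$ increases on $(0,1)$. We note the values $\chi(0.3)=-1.7945$, $\chi(\frac13)=-1.8484$ and $\chi(3^{-1/2})=-1.8335$. Differentiation gives $\Lambda'(\beta)=\chi(\beta/n)$ and
\begin{equation} \label{Sprime}
S'(\beta)=\frac{n-\beta}{\beta(\beta-1)}+\chi\Big(\frac{\beta-1}{n-1}\Big).
\end{equation}
For $1<\beta\le\nu$ the first term is at least one and the argument of $\chi$ is at most $1/(\nu+1)$.

\begin{lemmaA}
Let $n\ge3$.
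\begin{enumerate}
\item[(a)] The tangent to $f$ at any point of $(0,\frac12]$ has a positive slope and lies above $f$ on $(0,\infty)$. Moreover, $f(b)\le\min\{-1,\ln b\}$.
\item[(b)] The tangent to $\Phi$ at any point of $(0,0.47]$ lies above $\Phi$ on $(0,1]$, strictly so away from the point of tangency.
\item[(c)] If $b_1,\dots,b_n\in(0,1]$ add up to $\beta\le\nu$, then $\sum_k\Phi(b_k)\le n\Phi(\beta/n)$, with equality only if all the $b_k$ are equal.
\item[(d)] Put $\ell(\gamma)=\Lambda(\nu)+(\gamma-n)\chi(1/\nu)/2\nu$. Then $S(\beta)<\ell(\beta^2)\le\Lambda(\beta)$ for $1<\beta\le\nu$.
\item[(e)] $W(\nu)<\Lambda(\nu)$ for $n\ge7$.
\end{enumerate}
\end{lemmaA}
\begin{proof}
The second derivatives $f''=\ln\frac{b^2}{1-b^2}-b^{-2}$ and $\Phi''=\chi'-b^{-2}$ are increasing on $(0,1)$ and negative on $(0,3^{-1/2}]$. Consider the tangent to either function at a point $\bar b\le3^{-1/2}$, and let $\bar b<c\le1$. If the tangent is strictly above the graph at $c$, then it is so on the whole of $(0,c]\setminus\{\bar b\}$. Its value at $c$ increases when $\bar b$ decreases. We need $f(\frac12)=-1.2359$, $f'(\frac12)=0.3521$, $\Phi(1)=f(1)=-1.3863$, and
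$$
\begin{array}{c|rrrrr}
b & 0.4 & 0.47 & 0.5 & 3^{-1/2} & 0.8\\ \hline
\Phi(b) & -1.4633 & -1.4365 & -1.4322 & -1.4335 & -1.4616\\
\Phi'(b) & 0.5879 & 0.2057 & & -0.1015 &
\end{array}
$$

(a) The tangent at $\frac12$ has a positive slope, and its value at $1$ is $-1.06$. This lies between $f(1)$ and $-1$. Together with $g<0$ and the constancy of $f$ on $[1,\infty)$, this gives all the claims.

(b) The value at $1$ of the tangent at $0.47$ is $-1.33>\Phi(1)$.

(c) If $\beta/n\le0.47$, in particular if $n\ge5$, sum the tangent inequality of (b). Let thus $n\in\{3,4\}$ and $0.47<\beta/n\le3^{-1/2}$. The value at $0.8$ of the tangent at $3^{-1/2}$ is $-1.4561>\Phi(0.8)$, so the same argument works if all $b_k\le0.8$. If $b_1>0.8$, we apply the tangent at $0.4$ to the other variables and get
\begin{multline*}
\sum_k\Phi(b_k)-n\Phi\Big(\frac\beta n\Big)\le\Phi(b_1)+(n-1)\Phi(0.4)\\
+\Phi'(0.4)\big(\beta-b_1-0.4(n-1)\big)-n\Phi\Big(\frac\beta n\Big).
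\end{multline*}
The right-hand side is increasing in $\beta$ and convex in $b_1\in[0.8,1]$. At $\beta=\nu$ and $b_1=0.8,\,1$ it equals $-0.010,\,-0.052$ for $n=3$ and $-0.123,\,-0.165$ for $n=4$.

(d) As $\chi(b)/b$ increases, $\Lambda$ is a convex function of $\gamma=\beta^2$, and $\ell$ is its tangent at $\gamma=n$. By (c) we have $S(\nu)<\Lambda(\nu)=\ell(n)$, so it is enough to show that $S(\beta)-\ell(\beta^2)$ is increasing. Put $b=\frac{\beta-1}{n-1}\le\frac\beta n$ and $y=\nu b$. We have $\chi(1/\nu)<0$ and $2\nu R'(1/\nu)\le2\sqrt3\,R'(3^{-1/2})<\frac14$. By \eqref{Sprime} the derivative is therefore at least
$$
1+\chi(b)-\nu b\,\chi(1/\nu)\ge1+\frac y\nu\Big(4\ln y-\frac14\Big)\ge1-\frac4\nu\,\ee^{-15/16}>0 .
$$

(e) Insert the expansion of $g$ into $W(\nu)-\Lambda(\nu)$. The terms containing $R$ add up to $(n-1)R\big(\frac1{\nu+1}\big)-2nR\big(\frac1\nu\big)$, which is negative and $O(1/n)$. The others add up to
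$$
\frac32-\ln16-\nu^2\ln\Big(1+\frac1\nu\Big)+2\ln\nu+\frac{2\ln(\nu+1)+3}{\nu+1}.
$$
At $\nu=\sqrt7$ this equals $-0.038$. Using $\ln(1+x)\ge x-\frac12x^2$, we find that its derivative is at most $-1+\frac3\nu-\frac1{\nu+1}$, which is negative for $\nu\ge\sqrt7$.
\end{proof}

\subsection*{Use of AI} This paper was written by an AI system. The numerical values are evaluations of elementary functions, obtained from their series without numerical software; each of them can be checked with a pocket calculator.

\end{document}
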